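\documentclass[oneside,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem \ref{thm:euler}}
\newtheorem*{thmB}{Theorem \ref{thm:cover}}
\newtheorem*{thmC}{Theorem \ref{thm:finite}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\overline{W}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\title{On the integral completion of finite complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

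\begin{abstract}
We prove that a finite connected complex of nonzero Euler characteristic is $\Z$-good in the sense of Bousfield and Kan precisely when its fundamental group is perfect. The obstruction comes from covering spaces: if one regular cover of prime power degree changes the rational homology of a space of finite type, then the integral completion of that space has uncountable rational homology. The proof rests on a Baire category argument for towers of countable Kan complexes. As an application, we determine the $\Z$-good spaces of finite type with finite fundamental group.
\end{abstract}

\maketitle

\section{Introduction}

The $R$-completion $X\to R_\infty X$ of Bousfield and Kan~\cite{BK} approximates a space by a tower of nilpotent ones. The space $X$ is called $R$-good if this map is an $R$-homology equivalence, in which case it agrees with the homology localization of~\cite{Bou75}, and $R$-bad otherwise. The problem of deciding which finite complexes are good goes back to~\cite{BK}, where the projective plane is shown to be $\Z$-bad. Bousfield proved that a wedge of two circles is bad over $\Z$ and over $\Z/p$~\cite{Bou77,Bou92}, and Ivanov and Mikhailov that it is bad over $\Q$~\cite{IM19}; the Klein bottle was treated by Bastardas~\cite{Bas}. More recently, Benabent Guerrero and Flores~\cite{BF} handled complexes whose fundamental group maps onto a nonabelian free group, and Golub~\cite{Gol} proved that a large class of wedges is $\Q$-bad. These results require a special fundamental group or a wedge decomposition, and even among closed surfaces the nonorientable one of genus three is left open in~\cite{BF}.

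We settle the integral problem for all complexes of nonzero Euler characteristic, with no restriction on the dimension or the fundamental group:

\begin{thmA}
Let $R$ be a proper subring of $\Q$ and $X$ a finite connected complex with $\chi(X)\neq0$. Then $X$ is $R$-good if and only if $H_1(X;R)=0$.
\end{thmA}

This is deduced from a general obstruction to goodness, which also shows that every closed nonorientable manifold is $\Z$-bad. By a \emph{$p$-cover} we mean a connected regular cover whose deck group is a finite $p$-group.

\begin{thmB}
Let $X$ be a connected space of finite type and $R\subset\Q$ a subring in which the prime $p$ is not invertible. If a $p$-cover $X'\to X$ fails to induce an isomorphism on $H_j(-;\Q)$, then $H_n(R_\infty X;\Q)$ is uncountable for some $n\le 2j$. In particular, $X$ is $R$-bad.
\end{thmB}

The degree $2j$ enters through the square of a class of degree $j$. Products of $p$-adic classes are the source of the uncountable rational homology found in~\cite[Ch.~VI, 5.7]{BK} and, for nilpotent $p$-complete spaces, by Barthel and Bousfield~\cite{BB}. There, as in~\cite{IM19,Gol}, one begins with spherical classes. Our classes need not be spherical, and we do not construct any cycles in the completion. We assume instead that its homology is countable, choose a measurable chain contraction, and use general position to lift the contraction to a fiber product of two copies of the completion. The square of a class is then forced to vanish in a space where it visibly does not.

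The last section shows that the obstruction is complete for a class of fundamental groups containing all finite groups. The following is a special case of the result proved there.

\begin{thmC}
Let $X$ be a connected space of finite type whose fundamental group is virtually solvable with finite abelianization. Then $X$ is $\Z$-good if and only if, for every prime $p$, all of its $p$-covers are rational homology equivalences.
\end{thmC}

For arbitrary complexes of Euler characteristic zero we obtain only a necessary condition, and we do not treat completion at $\Z/p$.

\subsection*{Conventions}

Spaces are simplicial sets, and a space is of finite type if it is weakly equivalent to a CW complex with finite skeleta. Homology is unreduced and has rational coefficients unless others are displayed. The letter $R$ denotes a subring of $\Q$, and $p$ a prime which is not invertible in $R$. We write $\Gamma_sG$ for the lower central series of a group $G$, and $R\otimes N$ for the $R$-localization of a nilpotent group $N$. If $Y$ is a space, then $Y_n$ is its set of $n$-simplices and $C_n(Y)=\Q[Y_n]$. For $\sigma\in Y_n$ and a nonempty subset $S$ of $[n]=\{0,\dots,n\}$, the corresponding face of $\sigma$ is $\sigma|_S$.

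\section{Preliminaries on completion}

We fix a model for the completion and collect the facts about nilpotent spaces and measurable maps that will be needed. General references are \cite{BK,HMR,MP} for the former and~\cite{Kec} for the latter.

\subsection{The completion tower}\label{ssec:tower}

The classifying space functor $\W$ takes simplicial groups to reduced Kan complexes. It turns a degreewise surjection into a Kan fibration, whose fiber is $\W$ of the kernel.

Let $X$ be connected of finite type, with fundamental group $\pi$. Represent it by a countable reduced simplicial set, let $G$ be the Kan loop group of this model, and identify $X$ with $\W G$. The group $G$ is degreewise free and countable. Put
\[
B(s)=\W(G/\Gamma_sG),\qquad Y(s)=\W(R\otimes(G/\Gamma_sG)),\qquad Y=\lim\nolimits_sY(s).
\]
The $Y(s)$ are countable reduced Kan complexes, and the maps between them are Kan fibrations.

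\begin{thm}[Bousfield, Kan]\label{thm:bk}\
\begin{enumerate}
\item The map $X\to Y$ is a model for $X\to R_\infty X$.
\item An $R$-homology equivalence induces a weak equivalence of $R$-completions. Hence its source is $R$-good if and only if its target is.
\item A nilpotent space is $R$-good, and its $R$-completion is its $R$-localization.
\item A connected space $Z$ with $H_1(Z;R)=0$ is $R$-good, and $R_\infty Z$ is simply connected and $R$-local.
\end{enumerate}
\end{thm}

These statements are proved in \cite[Ch.~IV, \S4; Ch.~I, 5.5; Ch.~V, \S\S3--4; Ch.~VII, 3.2]{BK}, respectively.

The space $B(s)$ has fundamental group $\pi/\Gamma_s\pi$, and it is nilpotent with finitely generated homotopy groups. Indeed, $B(s+1)\to B(s)$ is a principal fibration with fiber $\W(\Gamma_sG/\Gamma_{s+1}G)$, and $\Gamma_sG/\Gamma_{s+1}G$ is the $s$th Lie power of $G^{\mathrm{ab}}$. Since $X$ is of finite type, $G^{\mathrm{ab}}$ is homotopy equivalent to a simplicial free abelian group of finite rank in each degree, and so is each of its Lie powers.

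Suppose that $X'\to X$ is a $p$-cover with deck group $P$. As $P$ is nilpotent and $R$-local, the homomorphism $G\to\pi\to P$ factors through $R\otimes(G/\Gamma_sG)$ for large $s$. The classifying map of the cover therefore extends to a map $Y\to Y(s)\to BP$. We write $Y'\to Y$ for the resulting $P$-cover.

\begin{lem}\label{lem:injective}
The map $H_*(X')\to H_*(Y')$ is injective.
\end{lem}
\begin{proof}
Let $G'$ be the kernel of $G\to P$, so that $X'\simeq\W G'$. Fix $k\ge1$ and consider
\[
Q=G/[G',G'](G')^{p^k},
\]
an extension of $P$ by the simplicial module $A=(G')^{\mathrm{ab}}/p^k$. The augmentation ideal of $(\Z/p^k)[P]$ is nilpotent, so the terms of $Q$ are nilpotent $p$-torsion groups of uniformly bounded class. Thus $G\to Q$ factors through some $R\otimes(G/\Gamma_sG)$. Passing to $P$-covers, we see that $X'\simeq\W G'\to\W A$ factors up to homotopy through $Y'$.

Because $G'$ is degreewise free, the linear extension of $\W G'\to\W A$ to the reduced free simplicial $\Z/p^k$-module on $\W G'$ is a weak equivalence. This is Kan's formula for the homology of $\W G'$; it is clear for a constant free group and follows in general by taking diagonals. In particular, $\W G'\to\W A$ is injective on homology with $\Z/p^k$-coefficients, and hence so is $X'\to Y'$. Every element in the kernel of $H_n(X';\Z)\to H_n(Y';\Z)$ is therefore divisible by all powers of $p$. Since $H_n(X';\Z)$ is finitely generated, this kernel is finite.
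\end{proof}

\subsection{Twisted homology of nilpotent spaces}

Recall that the deck group of a connected regular cover of a nilpotent space acts nilpotently on each homology group of the cover~\cite[Ch.~II, \S\S4--5]{BK}. The next lemma is a version of the vanishing theorems of Dwyer~\cite{Dwy} and Robinson~\cite{Rob} for nilpotent groups.

\begin{lem}\label{lem:vanishing}
Let $B$ be a connected nilpotent space with fundamental group $N$, and let $M$ be a noetherian $\Q[N]$-module. If $H_0(B;M)=0$, then $H_*(B;M)=0$.
\end{lem}
\begin{proof}
The hypothesis passes to quotients, so by noetherian induction we may assume that $M\ne0$ and that the conclusion holds for all proper quotients of $M$. The image $\bar N$ of $N$ in $\Aut(M)$ is a nontrivial nilpotent group. Choose a central element $x\neq1$ of $\bar N$, and let $\theta=x-1$, a nonzero endomorphism of the module $M$. It induces zero on $H_*(\bar N;M)$.

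If $\bar B\to B$ is the cover with deck group $\bar N$, then $H_b(\bar B)\otimes M$ has a finite filtration, preserved by $1\otimes\theta$, whose quotients are sums of copies of $M$. The spectral sequence
\[
H_a(\bar N;H_b(\bar B)\otimes M)\implies H_{a+b}(B;M)
\]
thus shows that $\theta$ acts nilpotently on each $H_n(B;M)$. By assumption $H_*(B;M/\theta M)=0$. If $\theta$ is injective, it follows that $\theta$ also acts invertibly on $H_n(B;M)$, which must then vanish. If $\theta$ is not injective, then $\theta M$ is a proper quotient of $M$ as well, and the long exact sequence gives the claim.
\end{proof}

\subsection{Measurable selections}

Call a subset of a Polish space \emph{measurable} if it lies in the smallest $\sigma$-algebra that contains the open sets and is closed under the Souslin operation. These are the $C$-sets of~\cite[\S29.D]{Kec}, and they include all analytic sets. A map is measurable if preimages of open sets are measurable. Preimages commute with complements, unions, and the Souslin operation, so composites of measurable maps are measurable. We use the following results \cite[18.1 and 29.14]{Kec}.

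\begin{thm}[Jankov, von Neumann; Nikod\'ym]\label{thm:dst}\
\begin{enumerate}
\item If $E\subseteq Z\times Z'$ is a Borel subset of a product of Polish spaces, then there is a measurable map $u$, defined on the projection of $E$ to $Z$, such that $(z,u(z))\in E$.
\item Measurable sets have the Baire property. In particular, a nonmeager measurable set is comeager in some nonempty open set.
\end{enumerate}
\end{thm}

\section{Towers with countable homology}

This section derives a constraint on any limit of countable Kan complexes whose homology is again countable. Nilpotence plays no role in it. The use of one chain homotopy for all simplices near a given one is analogous to Suslin's universal homotopies~\cite{Sus}, and Baire's theorem was applied in a different way to the homology of free pro-$p$ groups in~\cite{IM18}.

\begin{defn}
A \emph{countable tower} is a sequence of Kan fibrations $\cdots\to Y(2)\to Y(1)$ between countable reduced Kan complexes. We denote its limit by $Y$, and the fiber of the Kan fibration $Y\to Y(s)$ by $F(s)$.
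\end{defn}

For a finite simplicial set $K$, the set $\Hom(K,Y)=\lim_s\Hom(K,Y(s))$ is a limit of countable discrete sets and hence a Polish space. The fibers of its projections to the sets $\Hom(K,Y(s))$ form a basis for the topology. This applies in particular to $Y_n$.

For the rest of the section we fix a countable tower, an integer $d\ge1$ such that $H_n(Y)$ is countable for all $n\le d$, and a map $q\colon Y\to B$ to a countable simplicial set which factors through some $Y(s)$.

\subsection{A measurable contraction}

We keep track of the terms of a chain by means of the Polish space of \emph{lists}
\[
L_n=\coprod_{k\ge0}(\Q\times Y_n)^k,
\]
where $\Q$ is discrete. A list $\lambda=(a_i,\tau_i)_{i\le k}$ represents the chain $[\lambda]=\sum a_i\tau_i$. Concatenation of lists and termwise formation of the boundary are continuous operations. The condition $[\lambda]=0$ is Borel, since it depends only on the coefficients and on the equalities that hold among the $\tau_i$.

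For $n\le d$, choose a subspace $D_n\subseteq C_n(Y)$ of cycles that maps isomorphically to $H_n(Y)$, and regard it as a countable discrete space.

\begin{lem}\label{lem:contraction}
For $0\le n\le d$ there are measurable maps $h\colon Y_n\to L_{n+1}$ and $r\colon Y_n\to D_n$ such that
\begin{equation}\label{eq:contraction}
\sigma=\partial[h(\sigma)]+\sum_{i}(-1)^i[h(d_i\sigma)]+r(\sigma)
\end{equation}
for all $\sigma\in Y_n$, the sum being empty for $n=0$. The linear extension of $r$ satisfies $r\partial=0$ on $C_n(Y)$ for $n\le d$.
\end{lem}
\begin{proof}
Suppose that $h$ and $r$ have been constructed below degree $n$. Writing out $\sigma-\sum_i(-1)^ih(d_i\sigma)$ as a list defines a measurable map $e\colon Y_n\to L_n$. By \eqref{eq:contraction} in degree $n-1$, we have $\partial[e(\sigma)]=r(\partial\sigma)$. This is a boundary lying in $D_{n-1}$, so it is zero. Hence $[e(\sigma)]$ is a cycle, and $e(\sigma)$ belongs to the projection to $L_n$ of the Borel set
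\[
\{(\lambda,u,v)\in L_n\times L_{n+1}\times D_n : [\lambda]=\partial[u]+v\}.
\]
We obtain $(h,r)$ in degree $n$ by composing $e$ with a selection provided by Theorem~\ref{thm:dst}(1).
\end{proof}

Fix a list representing each element of each $D_n$. For $\sigma\in Y_n$, let $\lambda(\sigma)\in L_n$ be the list obtained by writing out the difference of the two sides of \eqref{eq:contraction} term by term, without cancellation. The \emph{type} of $\sigma$ consists of the following data:
\begin{enumerate}
\item the simplex $q(\sigma)$ and the cycle $r(\sigma)$;
\item the length and coefficients of $h(\sigma)$, and the images under $q$ of its simplices;
\item the set of pairs of positions in $\lambda(\sigma)$ that are occupied by the same simplex.
\end{enumerate}
We say that $\sigma,\sigma'\in Y_n$ are \emph{alike} if $\sigma|_S$ and $\sigma'|_S$ have the same type for every nonempty $S\subseteq[n]$. This equivalence relation has countably many classes, all of them measurable, and it is inherited by corresponding faces.

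If $\sigma$ and $\sigma'$ are alike, with $h(\sigma)=(a_i,\tau_i)_i$ and $h(\sigma')=(a_i,\tau_i')_i$, then $q(\tau_i)=q(\tau'_i)$ and we may define
\[
h(\sigma,\sigma')=\sum_ia_i(\tau_i,\tau_i')\in C_{n+1}(Y\times_BY).
\]

\begin{lem}\label{lem:pairs}
Let $\delta\colon Y\to Y\times_BY$ be the diagonal. If $n\le d$ and $\sigma,\sigma'\in Y_n$ are alike, then
\[
(\sigma,\sigma')=\partial h(\sigma,\sigma')+\sum_i(-1)^ih(d_i\sigma,d_i\sigma')+\delta_*r(\sigma)
\]
in $C_n(Y\times_BY)$.
\end{lem}
\begin{proof}
The lists $\lambda(\sigma)$ and $\lambda(\sigma')$ have the same length and coefficients. Pairing their simplices position by position gives a list that represents the difference of the two sides. By item (3), two positions of this list hold the same pair exactly when they hold the same simplex in $\lambda(\sigma)$. Since $[\lambda(\sigma)]=0$, the paired list represents zero as well.
\end{proof}

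\subsection{General position}

In order to apply Lemma~\ref{lem:pairs} to a cycle, we have to move all of its simplices into a single class. For this we need complexes in which adjacent simplices always meet in corresponding faces.

A finite simplicial complex $K$ is \emph{balanced} if each of its simplices is contained in a $d$-simplex, and it is equipped with a simplicial map $c\colon K\to\Delta^d$ which is injective on each simplex. Ordering vertices by their image under $c$ turns $K$ into a simplicial set. We compute the homology of $K$ and of $\Delta^d$ with the chain complexes spanned by the nondegenerate simplices.

\begin{lem}\label{lem:balanced}
Let $Z$ be a Kan complex and $n\le d$. Every class in $H_n(Z)$ is in the image of $H_n(K)$ for some balanced complex $K$ and some simplicial map $K\to Z$.
\end{lem}
\begin{proof}
The class is carried by a continuous map $|W|\to|Z|$, where $W$ is a finite simplicial complex. Let $K$ have as vertices the pairs $(i,w)$ with $i\in[d]$ and $w$ a vertex of $W$. Its simplices are the sets $\{(i_0,w_0),\dots,(i_k,w_k)\}$ such that $i_0<\dots<i_k$ and the $w_l$, which need not be distinct, lie in a common simplex of $W$. The first coordinate makes $K$ balanced, and the second defines a map of simplicial complexes $\rho\colon K\to W$.

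The preimage of a closed simplex $\alpha$ of $W$ is a join of $d+1$ nonempty sets, so its reduced homology vanishes below degree $d$. We may therefore construct, by induction on the degree, an augmentation-preserving map $\phi$ from the oriented chains of $W$ to those of $K$ in degrees at most $d$, which commutes with $\partial$ and sends each $\alpha$ to a chain in $\rho^{-1}(\alpha)$. Then $\rho_*\phi(\alpha)$ is a multiple of $\alpha$, and comparing boundaries shows inductively that it equals $\alpha$. Thus $H_n(K)\to H_n(W)$ is surjective. Finally, since $Z$ is Kan, the composite $|K|\to|W|\to|Z|$ is homotopic to the realization of a simplicial map.
\end{proof}

\begin{lem}\label{lem:generic}
Let $K$ be balanced and $\bar\sigma\in Y(s)_d$. Let $U\subseteq Y_d$ be the set of lifts of $\bar\sigma$, and suppose that $T\subseteq Y_d$ is comeager in $U$. Given a map $g\colon K\to Y$ and a homotopy $J\colon K\times\Delta^1\to Y(s)$ from the projection of $g$ to $\bar\sigma\circ c$, there is a lift of $J$ which starts at $g$ and ends at a map sending every $d$-simplex of $K$ into $T$.
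\end{lem}
\begin{proof}
The lifts of $J$ that start at $g$ form a closed subspace $\mathcal H$ of $\Hom(K\times\Delta^1,Y)$, which is nonempty because $Y\to Y(s)$ is a Kan fibration. For each $d$-simplex $\alpha$ of the complex $K$, restriction to $\alpha\times\{1\}$ gives a continuous map $e_\alpha\colon\mathcal H\to U$. We claim that it is open.

Let $H\in\mathcal H$ and $t\ge s$, and let $\sigma\in Y_d$ have the same image in $Y(t)$ as $e_\alpha(H)$. Choose a vertex $v$ of $\alpha$ and put
\[
A=(K\times\{0\})\cup(\{v\}\times\Delta^1)\cup(\alpha\times\{1\}).
\]
Define $A\to Y$ by $H$ on the first two pieces and by $\sigma$ on the third. These prescriptions are compatible because $Y$ has only one vertex. As $\alpha$ is contractible, the inclusion $A\to K\times\Delta^1$ is a weak equivalence. Our map therefore extends to a map $H'\colon K\times\Delta^1\to Y$ with the same projection to $Y(t)$ as $H$. Then $H'\in\mathcal H$ and $e_\alpha(H')=\sigma$, which proves the claim.

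The preimage of a meager set under a continuous open map is meager. Consequently, the finitely many sets $e_\alpha^{-1}(T)$ are comeager in the nonempty Polish space $\mathcal H$, and they have a point in common by Baire's theorem.
\end{proof}

\begin{thm}\label{thm:tower}
For all sufficiently large $s$, the inclusion $F(s)\times F(s)\to Y\times_BY$ induces zero on $H_n$ for $0<n\le d$.
\end{thm}
\begin{proof}
By Baire's theorem, one of the countably many classes of alike simplices in $Y_d$ is nonmeager. Call it $T$, and choose $\sigma_0\in T$. By Theorem~\ref{thm:dst}(2), there are an index $s$ and a simplex $\bar\sigma\in Y(s)_d$ such that $T$ is comeager in the nonempty set of lifts of $\bar\sigma$. Shrinking this open set, we may assume that $q$ factors through $Y(s)$. The fibers $F(s)$ decrease with $s$, so it suffices to prove the assertion for this index.

Lemma~\ref{lem:balanced} represents any class in $H_n(F(s)\times F(s))$ by a cycle $z$ on a balanced complex $K$ together with a map $(g_1,g_2)\colon K\to F(s)\times F(s)$. Since $Y(s)$ is a connected Kan complex, there is a homotopy $\Delta^d\times\Delta^1\to Y(s)$ from the constant map to $\bar\sigma$. Let $J$ be its composite with $c\times\mathrm{id}$, and apply Lemma~\ref{lem:generic} to each of $g_1$ and $g_2$. Both lifts cover $J$, so together they form a homotopy in $Y\times_BY$. It ends at a map $g'=(g_1',g_2')$ whose components send all $d$-simplices of $K$ into $T$.

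For every simplex $\beta$ of $K$, the three simplices $g_1'(\beta)$, $g_2'(\beta)$, and $\sigma_0|_{c(\beta)}$ are now alike. Setting $\eta(\beta)=h(g_1'(\beta),g_2'(\beta))$, we obtain from Lemma~\ref{lem:pairs} the identity
\[
g'_*z=\partial\eta(z)+\eta(\partial z)+\delta_*r\big((\sigma_0)_*c_*z\big).
\]
The middle term is zero. The cycle $c_*z$ on $\Delta^d$ is zero if $n=d$ and is a boundary if $0<n<d$, so the last term vanishes because $r\partial=0$. Hence $g'_*z$ is a boundary.
\end{proof}

\begin{cor}\label{cor:tower}
Suppose that $B=BP$ for a finite group $P$, and let $Y'\to Y$ be the cover classified by $q$. If $0<2j\le d$, then for all sufficiently large $s$ the canonical lift $F(s)\to Y'$ induces zero on $H_j$.
\end{cor}
\begin{proof}
The space $Y\times_{BP}Y$ is the quotient of $Y'\times_{EP}Y'$ by the diagonal action of $P$, so it maps to $(Y'\times Y')/P$. The rational homology of the latter is the space of coinvariants $(H_*(Y')\otimes H_*(Y'))_P$. Let $z\in H_j(F(s))$ have image $x\in H_j(Y')$. Theorem~\ref{thm:tower}, applied to the cross product $z\times z$, shows that $x\otimes x$ vanishes in $(H_j(Y')\otimes H_j(Y'))_P$.

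Choose a positive definite symmetric bilinear form on the rational vector space $H_j(Y')$ and average it over $P$. The averaged form factors through the coinvariants, so it vanishes on $(x,x)$. It is still positive definite, and therefore $x=0$.
\end{proof}

\section{The covering criterion}

We return to a connected space $X$ of finite type and to the notation of Section~\ref{ssec:tower}. We first show that homology gained in a $p$-cover can be seen arbitrarily far up the completion tower, and then compare this with Corollary~\ref{cor:tower}.

\subsection{The fibers of the tower}

Let $\Phi(s)=\W\Gamma_sG$ be the fiber of $X\to B(s)$. Its homology carries the monodromy action of $N=\pi/\Gamma_s\pi$. This group is finitely generated and nilpotent, so $\Q[N]$ is noetherian~\cite{Hall}.

\begin{lem}\label{lem:fg}
Each $H_b(\Phi(s))$ is a finitely generated $\Q[N]$-module.
\end{lem}
\begin{proof}
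Let $\tilde B$ be the universal cover of $B(s)$, and let $X_N$ be its pullback to $X$. Since $X$ is of finite type, each $H_n(X_N)$ is finitely generated over $\Q[N]$. The Serre spectral sequence of $X_N\to\tilde B$ is a spectral sequence of $\Q[N]$-modules
\[
E^2_{a,b}=H_a(\tilde B)\otimes H_b(\Phi(s))\implies H_{a+b}(X_N),
\]
with the diagonal action on the $E^2$-term. Each $H_a(\tilde B)$ is a finite-dimensional nilpotent module. If the claim holds below degree $b$, then all terms in the rows below $b$ are finitely generated. The edge map $H_b(\Phi(s))\to H_b(X_N)$ thus has finitely generated kernel and image, and the claim follows by induction.
\end{proof}

Let $X'\to X$ be a $p$-cover with deck group $P$. For large $s$, the map $\pi\to P$ factors through $N$, and so $\Phi(s)\to X$ has a canonical lift to $X'$.

\begin{prop}\label{prop:deep}
Suppose that $j$ is the lowest degree in which $H_j(X')\to H_j(X)$ is not an isomorphism. Then $H_j(\Phi(s))\to H_j(X')$ is nonzero for all large $s$.
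\end{prop}
\begin{proof}
Write $\Q[P]=\Q\oplus V$, where $V$ is the augmentation ideal. Then $H_*(X')=H_*(X)\oplus H_*(X;V)$, so $j$ is the lowest degree in which $H_*(X;V)$ is nonzero. Consider the Serre spectral sequence
\[
E^2_{a,b}=H_a(B(s);H_b(\Phi(s))\otimes V)\implies H_{a+b}(X;V).
\]
Its coefficient modules are finitely generated by Lemma~\ref{lem:fg}: each is a summand of $H_b(\Phi(s))\otimes\Q[P]$, which is obtained by restricting $H_b(\Phi(s))$ to a subgroup of finite index in $N$ and inducing back up.

If $b<j$ and the rows below $b$ vanish, then $E^2_{0,b}\cong H_b(X;V)=0$, and Lemma~\ref{lem:vanishing} shows that row $b$ vanishes too. Hence all rows below $j$ are zero, and the edge map
\[
H_j(\Phi(s))\otimes V\longrightarrow H_j(X;V)
\]
is surjective, in particular nonzero. It is a summand of the map $H_j(\Phi(s))\otimes\Q[P]\to H_j(X')$, whose components are the translates of $H_j(\Phi(s))\to H_j(X')$ by the deck transformations. The latter map is therefore nonzero.
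\end{proof}

\subsection{Bad spaces}

\begin{thm}\label{thm:cover}
Let $X$ be a connected space of finite type and $R\subset\Q$ a subring in which the prime $p$ is not invertible. If a $p$-cover $X'\to X$ fails to induce an isomorphism on $H_j(-;\Q)$, then $H_n(R_\infty X;\Q)$ is uncountable for some $n\le 2j$. In particular, $X$ is $R$-bad.
\end{thm}
\begin{proof}
We may take $j$ to be minimal, and $j\ge1$ because $X'$ is connected. Assume that $Y\simeq R_\infty X$ has countable rational homology in all degrees up to $2j$. For large $s$ there is a commutative square
\[
\begin{array}{ccc}
H_j(\Phi(s))&\longrightarrow&H_j(X')\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
H_j(F(s))&\longrightarrow&H_j(Y').
\end{array}
\]
The top map is nonzero by Proposition~\ref{prop:deep}, and the right map is injective by Lemma~\ref{lem:injective}. But the bottom map is zero by Corollary~\ref{cor:tower}, a contradiction.

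If $X$ were $R$-good, then $H_*(R_\infty X;\Q)\cong H_*(X;\Q)$ would be countable. This gives the last assertion.
\end{proof}

\begin{thm}\label{thm:euler}
Let $R$ be a proper subring of $\Q$ and $X$ a finite connected complex with $\chi(X)\neq0$. Then $X$ is $R$-good if and only if $H_1(X;R)=0$.
\end{thm}
\begin{proof}
If $H_1(X;R)=0$, then $X$ is $R$-good by Theorem~\ref{thm:bk}(4). Otherwise $H_1(X;R)$ is a nonzero finitely generated module over a principal ideal domain which is not a field. It therefore maps onto $\Z/p$ for some prime $p$ that is not invertible in $R$. The associated $p$-cover $X'$ satisfies $\chi(X')=p\chi(X)\neq\chi(X)$, so Theorem~\ref{thm:cover} applies.
\end{proof}

\begin{cor}
A closed connected nonorientable manifold is $R$-bad whenever $2$ is not invertible in $R$.
\end{cor}
\begin{proof}
The top rational homology group of the manifold is zero, while that of its orientation double cover is not.
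\end{proof}

The case left open in~\cite{BF} can now be decided for every subring of $\Q$.

\begin{ex}
Let $\Sigma$ be the closed nonorientable surface of genus three. Then $\chi(\Sigma)=-1$ and $H_1(\Sigma;\Z)\cong\Z^2\oplus\Z/2$, so $\Sigma$ is $R$-bad for all $R\subsetneq\Q$ by Theorem~\ref{thm:euler}. For $R=\Q$, note that $\Sigma$ receives a rational homology equivalence from $S^1\vee S^1$, which is $\Q$-bad by~\cite{IM19}.
\end{ex}

\begin{rem}
The circle shows that the hypothesis $\chi(X)\ne0$ is needed in Theorem~\ref{thm:euler}. In Theorem~\ref{thm:cover}, one cannot allow arbitrary finite nilpotent deck groups, or even cyclic ones. The space $B\Z/2\vee B\Z/3$ is $\Z$-good, since its inclusion into $B\Z/6$ is a homology equivalence. It is rationally acyclic, but its $\Z/6$-cover has first Betti number $2$.
\end{rem}

\section{Good spaces with finite first homology}

We conclude with a converse to Theorem~\ref{thm:cover}. It concerns groups with finite abelianization whose finite nilpotent quotients have bounded derived length. This bound is automatic for virtually solvable groups. It also holds when the abelianization is cyclic, since all nilpotent quotients are then cyclic.

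\begin{thm}\label{thm:finite}
Let $X$ be a connected space of finite type such that $H_1(X;\Z)$ is finite and the finite nilpotent quotients of $\pi=\pi_1X$ have bounded derived length. Then each of the following statements implies the others:
\begin{enumerate}
\item $X$ is $\Z$-good.
\item $H_*(\Z_\infty X;\Q)$ is countable.
\item For every prime $p$, every $p$-cover of $X$ is a rational homology equivalence.
\item There is an integral homology equivalence from $X$ to a nilpotent space.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem~\ref{thm:bk} gives (4)~$\Rightarrow$~(1), the implication (1)~$\Rightarrow$~(2) is clear, and (2)~$\Rightarrow$~(3) is Theorem~\ref{thm:cover}. Assuming (3), we construct the nilpotent space one prime at a time. Let $S$ be the finite set of primes dividing the order of $H_1(X;\Z)$.

Fix $p\in S$. Put $\pi^0=\pi$, and let $\pi^{k+1}$ be the kernel of $\pi^k\to H_1(\pi^k;\Z_{(p)})$. By (3), all $p$-covers of $X$ have finite first integral homology, so each $\pi^k$ is a normal subgroup of $p$-power index in $\pi$. In any finite $p$-group quotient of $\pi$, the image of $\pi^k$ lies in the $k$th derived subgroup. If $l$ bounds the derived lengths, we conclude from the quotient $\pi/\pi^{l+1}$ that $\pi^l=\pi^{l+1}$. Thus the cover $X'$ with deck group $P=\pi/\pi^l$ has $H_1(X';\Z_{(p)})=0$.

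By Theorem~\ref{thm:bk}(4), the space $E=(\Z_{(p)})_\infty X'$ is simply connected and $p$-local, and $X'\to E$ is a $\Z_{(p)}$-homology equivalence. This map is $P$-equivariant by functoriality. Taking homotopy orbits gives a $\Z_{(p)}$-homology equivalence
\[
X\simeq X'_{hP}\longrightarrow X_p:=E_{hP}.
\]
For $n>0$, the group $H_n(E;\Z)\cong H_n(X';\Z_{(p)})$ is a finitely generated $\Z_{(p)}$-module. The $p$-group $P$ acts nilpotently on its finite torsion subgroup, and trivially on its torsion-free quotient by (3). So the fundamental group of $X_p$ is nilpotent and acts nilpotently on the homology of the universal cover. This implies that $X_p$ is nilpotent \cite[Ch.~II, \S2]{HMR}, and it is $p$-local by construction.

At the remaining primes, Theorem~\ref{thm:bk}(4) provides a $\Z[S^{-1}]$-homology equivalence from $X$ to a simply connected $\Z[S^{-1}]$-local space $X_*$. The rationalizations of $X_*$ and of all the $X_p$ are equivalent under $X$ to the simply connected space $X_0=\Q_\infty X$. Let $Z$ be the homotopy fiber product of $X_*$ and the $X_p$, $p\in S$, over $X_0$. It receives a map from $X$, it is connected because $X_0$ is simply connected, and it is nilpotent because it is an iterated homotopy pullback of nilpotent spaces~\cite[\S4.4]{MP}.

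The fiber of $Z\to X_p$ is the product of the fibers of the other maps to $X_0$. These are connected nilpotent spaces whose homotopy groups are torsion prime to $p$, so $Z\to X_p$ is a $\Z_{(p)}$-homology equivalence. In the same way, $Z\to X_*$ is a $\Z[S^{-1}]$-homology equivalence. It follows that $X\to Z$ induces an isomorphism on homology localized at any prime, which proves (4).
\end{proof}

\begin{ex}
Both possibilities occur among closed orientable $3$-manifolds with the rational homology of a sphere. Every connected cover of a spherical space form of odd dimension is a rational homology sphere, so these space forms are $\Z$-good. On the other hand, the flat Hantzsche--Wendt manifold is a quotient of the $3$-torus by a free action of $(\Z/2)^2$. Its integral completion therefore has uncountable rational homology in degree at most $2$, and it is $\Z$-bad.
\end{ex}

\begin{thebibliography}{HMR75}

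\bibitem[BB19]{BB}
T.~Barthel and A.~K. Bousfield, \emph{On the comparison of stable and unstable $p$-completion}, Proc. Amer. Math. Soc. \textbf{147} (2019), 897--908.

\bibitem[Bas03]{Bas}
G.~Bastardas, Ph.D. thesis, Universitat Aut\`onoma de Barcelona, 2003, \S4.4.

\bibitem[BF25]{BF}
J.~Benabent Guerrero and R.~Flores, \emph{Bousfield--Kan completion and very large groups}, arXiv:2511.02582.

\bibitem[BK72]{BK}
A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[Bou75]{Bou75}
A.~K. Bousfield, \emph{The localization of spaces with respect to homology}, Topology \textbf{14} (1975), 133--150.

\bibitem[Bou77]{Bou77}
A.~K. Bousfield, \emph{Homological localization towers for groups and $\Pi$-modules}, Mem. Amer. Math. Soc. \textbf{186} (1977).

\bibitem[Bou92]{Bou92}
A.~K. Bousfield, \emph{On the $p$-adic completions of nonnilpotent spaces}, Trans. Amer. Math. Soc. \textbf{331} (1992), 335--359.

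\bibitem[Dwy75]{Dwy}
W.~G. Dwyer, \emph{Vanishing homology over nilpotent groups}, Proc. Amer. Math. Soc. \textbf{49} (1975), 8--12.

\bibitem[Gol26]{Gol}
N.~Golub, \emph{Wedges, rational completion and $\Q$-bad spaces}, arXiv:2610.12255.

\bibitem[Hal54]{Hall}
P.~Hall, \emph{Finiteness conditions for soluble groups}, Proc. London Math. Soc. (3) \textbf{4} (1954), 419--436.

\bibitem[HMR75]{HMR}
P.~Hilton, G.~Mislin, and J.~Roitberg, \emph{Localization of nilpotent groups and spaces}, North-Holland Math. Studies 15, 1975.

\bibitem[IM18]{IM18}
S.~O. Ivanov and R.~Mikhailov, \emph{On discrete homology of a free pro-$p$-group}, Compos. Math. \textbf{154} (2018), 2195--2204.

\bibitem[IM19]{IM19}
S.~O. Ivanov and R.~Mikhailov, \emph{A finite $\Q$-bad space}, Geom. Topol. \textbf{23} (2019), 1237--1249.

\bibitem[Kec95]{Kec}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Math. 156, Springer, 1995.

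\bibitem[MP12]{MP}
J.~P. May and K.~Ponto, \emph{More concise algebraic topology}, University of Chicago Press, 2012.

\bibitem[Rob76]{Rob}
D.~J.~S. Robinson, \emph{The vanishing of certain homology and cohomology groups}, J. Pure Appl. Algebra \textbf{7} (1976), 145--167.

\bibitem[Sus84]{Sus}
A.~A. Suslin, \emph{On the $K$-theory of local fields}, J. Pure Appl. Algebra \textbf{34} (1984), 301--318.

\end{thebibliography}

\end{document}
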